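# The optimal reduction theorem for multivariate moment determinacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Putinar and Schmüdgen proved that a measure is moment determinate if its image under a polynomial map is strictly determinate and almost all of its fibre measures are determinate. We find the exact condition on the image measure under which this reduction is valid: it must be determinate, and no nonzero function in $\bigcap_{q<\infty}L^q$ may be orthogonal to all polynomials. This is strictly weaker than strict determinacy. Under it, determinacy of the fibres is both necessary and sufficient, and we describe all solutions of the moment problem.

Determinacy of the image alone is not enough, even for a map $\mathbb R^2\to\mathbb R^2$ with finite fibres. Our counterexample is explicit. It also shows that Naimark's $L^1$ density theorem is sharp in the plane, and that Petersen's theorem fails for two-dimensional marginals.

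## 1. Introduction

### 1.1 Setting

A *moment space* $(X,\mathcal A)$ is a standard Borel space $X$ together with a countably generated unital algebra $\mathcal A$ of real Borel functions on $X$. The main example is a closed set $X\subset\mathbb R^d$ with the polynomials. A complex $*$-algebra is handled through its real-valued elements.

Let $\mathcal M(X)$ be the set of positive measures $\nu$ on $X$ with $\mathcal A\subset L^1(\nu)$, and put
$$V(\nu)=\Big\{\nu'\in\mathcal M(X):\int f\,d\nu'=\int f\,d\nu\ \text{ for all }f\in\mathcal A\Big\}.$$
The measure $\nu$ is *determinate* if $V(\nu)=\{\nu\}$. It is *strictly determinate* if in addition $\mathcal A$ is dense in $L^2(\nu)$. For a measure "on $\mathbb R^d$" we always use the polynomials and allow competing measures on all of $\mathbb R^d$.

A *morphism* $p:(X,\mathcal A)\to(T,\mathcal B)$ is a Borel map with $\mathcal B\circ p\subset\mathcal A$. Let $\nu\in\mathcal M(X)$ and $\mu=p_*\nu$. There is a $\mu$-almost everywhere unique disintegration
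$$\nu=\int_T\lambda_t\,d\mu(t),$$
where $(\lambda_t)$ is a Borel family of probability measures and $\lambda_t$ is carried by $X_t=p^{-1}(t)$ for almost every $t$. Since $\mathcal A$ has a countable spanning set, $\lambda_t\in\mathcal M(X_t)$ for almost every $t$. All notions concerning $\lambda_t$ refer to the moment space $(X_t,\mathcal A|_{X_t})$.

### 1.2 Previously known results

The main result of Putinar and Schmüdgen is the following.

**Reduction theorem** [PS, Section 8]. *If $\mu$ is strictly determinate and $\lambda_t$ is determinate for $\mu$-almost every $t$, then $\nu$ is determinate.*

To my knowledge this is still the strongest general result of its kind. See [Sch, Chapter 14] and [In] for later accounts of determinacy, and [KP] for criteria of a different, variational type. The following results are also relevant.

* On $\mathbb R$, determinacy implies strict determinacy (M. Riesz). In any dimension it implies that the polynomials are dense in $L^1$ (Naimark). See [Ak] and [PS, Sections 3–4].
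* Berg and Thill [BT] constructed determinate measures on $\mathbb R^d$, $d\ge2$, for which the polynomials are not dense in $L^2$.
* Petersen [Pe] proved that a measure with determinate one-dimensional coordinate marginals is determinate. In [PS, Section 4] this is extended to vector marginals that are all strictly determinate.
* Putinar and Scheiderer [PSc] studied determinacy through push-forwards by finite morphisms.

### 1.3 New results

Write $L^\omega(\mu)=\bigcap_{1\le q<\infty}L^q(\mu)$ for the Arens algebra [Ar]. If $\mu\in\mathcal M(T)$, then $\mathcal B\subset L^\omega(\mu)$.

**Definition.** A measure $\mu\in\mathcal M(T)$ is *$\omega$-complete* if
$$g\in L^\omega(\mu),\quad\int bg\,d\mu=0\ \text{ for all }b\in\mathcal B\qquad\Longrightarrow\qquad g=0 .$$
It is *$\omega$-determinate* if it is determinate and $\omega$-complete.

By duality,
$$\begin{aligned}\text{strictly determinate}&\ \Rightarrow\ \text{determinate, with $\mathcal B$ dense in $L^q$ for some }q>1\\ &\ \Rightarrow\ \omega\text{-determinate}\ \Rightarrow\ \text{determinate}.\end{aligned}\tag{1}$$

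**Theorem A (optimal reduction theorem).** *Let $(T,\mathcal B)$ be a moment space and $\mu\in\mathcal M(T)$.*

*Suppose that $\mu$ is $\omega$-determinate. Then the following hold for every morphism $p:(X,\mathcal A)\to(T,\mathcal B)$ and every $\nu\in\mathcal M(X)$ with $p_*\nu=\mu$.*

1. *$V(\nu)$ consists exactly of the measures $\int\lambda_t'\,d\mu(t)$, where $(\lambda'_t)$ is a Borel family with $\lambda_t'\in V(\lambda_t)$ almost everywhere. The family is unique up to a $\mu$-null set.*
2. *$\nu$ is determinate if and only if almost every $\lambda_t$ is determinate.*
3. *$\nu$ is $\omega$-determinate if and only if almost every $\lambda_t$ is $\omega$-determinate.*

*Suppose instead that $\mu$ is not $\omega$-determinate.*

4. *There is an indeterminate measure on $(T\times\mathbb R,\mathcal B[y])$ whose projection to $T$ is $\mu$ and all of whose fibre measures are determinate.*

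Thus the reduction theorem holds over a given base $\mu$ if and only if $\mu$ is $\omega$-determinate. By part 3, this property passes from base and fibres to the total measure, so the theorem can be iterated.

The next theorem shows that $\omega$-completeness does not follow from determinacy. Call a signed measure $\tau$ on $\mathbb R^d$ *annihilating* if $|\tau|$ has finite moments and all moments of $\tau$ vanish. Identify $\mathbb R^2$ with $\mathbb C$ and consider the polynomial map
$$\Phi:\mathbb R^2\to\mathbb R^2,\qquad\Phi(z)=\big(|z|^2,\operatorname{Re}z^{10}\big).$$
Each of its fibres has at most 20 points.

**Theorem B.** *There is an explicit nonzero annihilating measure $\Sigma=\Sigma^+-\Sigma^-$, supported on a closed discrete set $Z\subset\mathbb R^2$, with the following property. If $0\le\rho\le C|\Sigma|$ for some constant $C$, then $\Phi_*\rho$ is determinate on $\mathbb R^2$ and*
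$$V(\rho)=\{\rho+c\Sigma:\ c\in\mathbb R,\ \rho+c\Sigma\ge0\}.\tag{2}$$
*In particular:*

1. *$\Phi_*\Sigma^+$ is determinate, but $\Sigma^+$ is not. The set $V(\Sigma^+)$ is the line segment from $\Sigma^+$ to $\Sigma^-$.*
2. *Let $w:Z\to[1,\infty)$ tend to infinity, however slowly. Then $\rho=|\Sigma|/w$ is determinate, and there is a function $g$ with $|g|=w$ and $\int Pg\,d\rho=0$ for all polynomials $P$.*

By part 1, the word "strictly" cannot simply be deleted from the reduction theorem, nor from its corollary for bounded fibres in [PS]. The map $\Phi$ is even a finite morphism. So a criterion of the type considered in [PSc] must assume more than bare determinacy of the push-forward, although the abstract of that paper could be read otherwise. On $\mathbb R$ a solution set is never a nondegenerate segment, because its extreme points are dense in it [BC], [Si, Theorem B.4].

Part 2 says that Naimark's theorem cannot be improved in the plane by any weight tending to infinity. For $w=1+|z|$ it gives a determinate measure that is not $\omega$-complete. For this measure the polynomials are not dense in $L^q$ for *any* $q>1$, which strengthens the Berg–Thill theorem.

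**Theorem C.** *For each $r\in[1,\infty)$ there is a determinate measure $\mu_r$ on $\mathbb R^2$ such that, for $1\le q<\infty$, the polynomials are dense in $L^q(\mu_r)$ exactly when $q\le r$. There is also an $\omega$-determinate measure on $\mathbb R^3$ for which the polynomials are not dense in $L^q$ for any $q>1$.*

Hence none of the implications in (1) can be reversed. Finally, we sharpen the vector version of Petersen's theorem.

**Theorem D.** *Let $K_k\subset\mathbb R^{d_k}$ be closed, and let $\nu\in\mathcal M(K_1\times\dots\times K_n)$ have marginals $\mu_1,\dots,\mu_n$. If each $\mu_k$ is determinate on $K_k$, and all but at most one of them are $\omega$-complete, then $\nu$ is determinate on the product.*

*Two exceptions cannot be allowed: there is an indeterminate measure on $\mathbb R^2\times\mathbb R^2$ whose two marginals are both determinate on $\mathbb R^2$.*

The proof of Theorem A(1) follows the comparison of fibre moments in [PS], with the added observation that these moments lie in $L^\omega$. The main new work is in Theorem A(4) and Theorem B. We start from the classical device of producing annihilating measures from the zeros of an entire function of slow growth; see [BS]. Passing to the invariants of a group, as $\Phi$ does, is in the spirit of [BT].

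Throughout, $\tau\{x\}$ denotes the mass of $\tau$ at $x$, and $C$ denotes constants that may change from line to line.

## 2. Proof of Theorem A, parts 1–3

**Part 1.** Let $\nu'\in V(\nu)$. Then $p_*\nu'\in V(\mu)$, so $p_*\nu'=\mu$. Disintegrate $\nu'=\int\lambda'_t\,d\mu(t)$. For $f\in\mathcal A$ put
$$g_f(t)=\int f\,d\lambda_t-\int f\,d\lambda_t'.$$
By Jensen's inequality, for every $n\geq1$,
$$\|g_f\|_{L^{2n}(\mu)}\le\|f\|_{L^{2n}(\nu)}+\|f\|_{L^{2n}(\nu')}<\infty .$$
So $g_f\in L^\omega(\mu)$. For $b\in\mathcal B$,
$$\int bg_f\,d\mu=\int(b\circ p)f\,d(\nu-\nu')=0 .$$
Hence $g_f=0$ almost everywhere. Letting $f$ run through a countable spanning set of $\mathcal A$ gives $\lambda'_t\in V(\lambda_t)$ almost everywhere.

Conversely, let $(\lambda_t')$ be such a family and $\nu'=\int\lambda'_t\,d\mu(t)$. For $f\in\mathcal A$ we have $\int f^2d\nu'=\int f^2d\nu<\infty$, and Fubini's theorem then gives $\int f\,d\nu'=\int f\,d\nu$. The family $(\lambda_t')$ is the disintegration of $\nu'$, so it is unique up to a null set.

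**The "if" directions.** For part 2 this follows at once from part 1.

For part 3 it remains to prove $\omega$-completeness. Let $g\in L^\omega(\nu)$ be a Borel function orthogonal to $\mathcal A$. For $f\in\mathcal A$ we have $fg\in L^\omega(\nu)$. By Jensen's inequality, the function $t\mapsto\int fg\,d\lambda_t$ belongs to $L^\omega(\mu)$. It is orthogonal to $\mathcal B$, so it vanishes almost everywhere.

Thus, for almost every $t$, the function $g$ lies in $L^\omega(\lambda_t)$ and is orthogonal to $\mathcal A$ with respect to $\lambda_t$. For almost every $t$ it therefore vanishes $\lambda_t$-almost everywhere. So $g=0$ $\nu$-almost everywhere.

**Measurable selection.** The "only if" directions use standard facts from [Ke]. The set $\mathcal P(X)$ of probability measures on $X$ is a standard Borel space. The maps $\rho\mapsto\int f\,d\rho$, for Borel $f\ge0$, and $(t,\rho)\mapsto\rho(X_t)$ are Borel [Ke, Section 17.E]. The Jankov–von Neumann theorem and the universal measurability of analytic sets [Ke, 18.1 and 21.10] give the following.

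> Let $Y$ be standard Borel and $R\subset T\times Y$ Borel. Either the section $R_t$ is empty for $\mu$-almost every $t$, or there are a Borel set $T_0$ with $\mu(T_0)>0$ and a Borel map $T_0\to Y$ whose graph lies in $R$.

Below we restrict $t$ to a Borel set of full measure on which $\lambda_t\in\mathcal M(X_t)$.

**Part 2, "only if".** The set
$$R=\{(t,\rho):\rho\in V(\lambda_t),\ \rho\ne\lambda_t\}\subset T\times\mathcal P(X)$$
is defined by countably many Borel conditions. Suppose that the set of $t$ with $\lambda_t$ indeterminate is not null. Select $\lambda'_t\in V(\lambda_t)\setminus\{\lambda_t\}$ on a set of positive measure, and put $\lambda'_t=\lambda_t$ elsewhere. By part 1 this gives an element of $V(\nu)$ other than $\nu$.

**Part 3, "only if".** Let $\rho,\lambda$ be finite positive measures on $X$. Then $\rho=h\lambda$ with $h\in L^\omega(\lambda)$ if and only if there are finite constants $C_n$ such that
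$$\rho(B)\le C_n\lambda(B)^{1-1/n}\qquad(n\ge2,\ B\text{ Borel}).\tag{3}$$
One direction is Hölder's inequality. For the other, (3) gives $\rho=h\lambda$ for some $h\geq0$, and taking $B=\{h>s\}$ gives $\lambda(h>s)\le(C_n/s)^n$. By the monotone class theorem it suffices to test (3) on a countable algebra of sets generating the Borel sets.

Taking positive and negative parts, we see that $\lambda_t$ fails to be $\omega$-complete exactly when there are distinct $\rho^+,\rho^-\in\mathcal P(X)$ that satisfy (3) relative to $\lambda_t$ and have the same integrals on $\mathcal A$. This is a Borel condition on $(t,\rho^+,\rho^-)$.

Suppose that the set of such $t$ is not null. Select $\rho_t^\pm$ on a set $T_0$ of positive measure. The best constants $C_n(t)$ in (3) for the pair $\rho_t^\pm$ are finite Borel functions. For each $n\geq2$, remove from $T_0$ a set of measure less than $2^{-n}\mu(T_0)$ outside of which $C_n$ is bounded. What remains is a set $T_1$ of positive measure.

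Put $\rho^\pm=\int_{T_1}\rho_t^\pm\,d\mu(t)$. By Hölder's inequality these measures satisfy (3) relative to $\nu$. They have the same integrals on $\mathcal A$, and they are distinct by uniqueness of disintegration. So $\nu$ is not $\omega$-complete. Together with part 2, this proves part 3. ∎

## 3. Proof of Theorem A, part 4

### 3.1 A transfer lemma

Let $\mu\in\mathcal M(\mathbb R^d)$. Call a function $P:\mathbb R^d\to\mathbb R$ *$\mu$-approximable* if there are polynomials $P_k$ with $P_k\to P$ at every point of $\mathbb R^d$ and $\sup_k|P_k|\in L^2(\mu)$.

**Lemma 1.** *If $P$ and $Q$ are $\mu$-approximable, then $\int PQ\,d\rho=\int PQ\,d\mu$ for every $\rho\in V(\mu)$.*

*Proof.* By dominated convergence, $P_k\to P$ in $L^2(\mu)$. The norms of $L^2(\mu)$ and $L^2(\rho)$ agree on polynomials, so $(P_k)$ is Cauchy in $L^2(\rho)$. Its limit there is its pointwise limit $P$. The same holds for $Q$. Now pass to the limit in $\int P_kQ_k\,d\rho=\int P_kQ_k\,d\mu$. ∎

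### 3.2 Euler's product

Let $E$ and $O$ be the sets of even and odd elements of $\mathbb N_0$. For $M\subset\mathbb N_0$ put
$$F_M(u)=\prod_{m\in M}(1-2^{-m}u),\qquad F=F_{\mathbb N_0}.$$
Comparing coefficients in $F(2u)=(1-2u)F(u)$ gives Euler's identity
$$F(u)=\sum_{n\ge0}(-1)^nc_nu^n,\qquad c_n=\frac{2^{-n(n-1)/2}}{\prod_{k=1}^n(1-2^{-k})}\le C\,2^{-n(n-1)/2}.\tag{4}$$

Since $|1-2^{n-m}|\le2^{(n-m)_+}$, we have $|F_M(2^n)|\le2^{\sum_{m\in M}(n-m)_+}$. We record two consequences, valid for all $n\geq 0$.

If $M\subset E$ or $M\subset O$, the exponent is at most $n+(n-2)_++\dots\le(n+1)^2/4$. Hence
$$c_n\,|F_M(2^n)|^2\le C\,2^{3n/2}.\tag{5}$$

If $M$ is disjoint from a fixed three-element set $D\subset\mathbb N_0$, the exponent is at most $n(n+1)/2-\sum_{m\in D}(n-m)$. Hence
$$2^nc_n\,|F_M(2^n)|\le C_D\,2^{-n}.\tag{6}$$

The constants in (5) and (6) do not depend on $M$ or $n$.

**Lemma 2.** *There are probability measures $\alpha,\beta\in\mathcal M(\mathbb R)$ such that $\alpha$ is determinate, their first moments differ, and all their other moments agree.*

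*Proof.* Put
$$\alpha_0=\sum_{i\in E}4^{-i}c_i\,\delta_{2^i},\qquad\beta_0=F(\tfrac14)\,\delta_0+\sum_{j\in O}4^{-j}c_j\,\delta_{2^j}.$$
Here $F(\frac14)>0$. By (4) the total masses agree, and for $k\ge1$ the $k$-th moments differ by $F(2^{k-2})$. This number is positive for $k=1$ and zero for $k\ge2$.

By (5), applied to the finite partial products, $F_M$ is $\alpha_0$-approximable for every $M\subset E$. Let $\rho\in V(\alpha_0)$. Lemma 1 gives $\int F_E^2\,d\rho=0$, so $\rho$ is carried by $\{2^i:i\in E\}$. On this set $F_{E\setminus\{i\}}$ is nonzero exactly at $2^i$. Lemma 1 with $P=Q=F_{E\setminus\{i\}}$ gives $\rho\{2^i\}=\alpha_0\{2^i\}$. So $\alpha_0$ is determinate. Finally, divide both measures by their common mass. ∎

### 3.3 The construction

If $\mu$ is indeterminate, take $\nu=\mu\otimes\delta_0$.

Otherwise there is a Borel function $g\in L^\omega(\mu)$, $g\neq 0$, orthogonal to $\mathcal B$. Let $\nu$ and $\nu'$ be the images of $\mu\otimes\alpha$ and $\mu\otimes\beta$ under the map $(t,y)\mapsto(t,g(t)y)$. Both belong to $\mathcal M(T\times\mathbb R)$ and project to $\mu$. For $b\in\mathcal B$ and $k\ge0$,
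$$\int b(t)y^k\,d(\nu-\nu')=\int bg^k\,d\mu\cdot\int y^k\,d(\alpha-\beta).$$
The first factor vanishes for $k=1$, and the second for $k\neq1$. So $\nu'\in V(\nu)$. But
$$\int g(t)y\,d(\nu-\nu')=\int g^2\,d\mu\cdot\int y\,d(\alpha-\beta)\ne0,$$
so $\nu'\ne\nu$. Each fibre measure of $\nu$ is either a point mass or the image of $\alpha$ under an invertible linear map, and is therefore determinate. This completes the proof of Theorem A. ∎

## 4. A configuration of points in the plane

For $i\in E$ and $j\in O$ put $x^{ij}=(2^i+2^j,\,2^{i+j})$. These points are distinct and form a closed discrete set $S\subset\mathbb R^2$. Define
$$\sigma=\sum_{i\in E,\ j\in O}(2^i-2^j)\,c_ic_j\,\delta_{x^{ij}}.$$
Every point of $S$ has nonzero mass, and $|\sigma|$ has finite moments by (4).

**Lemma 3.** *The measure $\sigma$ is annihilating.*

*Proof.* Since $F(2^k)=0$ for all $k\ge0$, the measures $a=\sum_{i\in E}c_i\delta_{2^i}$ and $b=\sum_{j\in O}c_j\delta_{2^j}$ have the same moments. So for every polynomial $P$,
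$$\int P\,d\sigma=\iint(s-t)P(s+t,st)\,da(s)\,db(t)=\iint(s-t)P(s+t,st)\,da(s)\,da(t).$$
The last integral vanishes because its integrand is antisymmetric. ∎

For $x=(x_1,x_2)\in\mathbb R^2$ and $M\subset\mathbb N_0$ put
$$\ell_m(x)=1-2^{-m}x_1+4^{-m}x_2,\qquad G_M(x)=\prod_{m\in M}\ell_m(x).$$
The product converges absolutely at every point, so it vanishes exactly where one of its factors does. Moreover, $\ell_m(x)=0$ means that $2^m$ is a root of $u^2-x_1u+x_2$. Consequently
$$\{G_E=0\}\cap\{G_O=0\}=S,\qquad G_M(x^{ij})=F_M(2^i)\,F_M(2^j).\tag{7}$$
In particular, $G_M(x^{ij})\ne0$ exactly when neither $i$ nor $j$ belongs to $M$.

**Lemma 4.** *Every measure $\mu$ on $S$ with $0\le\mu\le Cx_1^{-5}|\sigma|$ is determinate on $\mathbb R^2$.*

*Proof.* We have
$$\mu\{x^{ij}\}\le C(2^i+2^j)^{-4}c_ic_j\le C\,4^{-i-j}c_ic_j.$$
By (5) and (7), whenever $M\subset E$ or $M\subset O$,
$$|G_M(x^{ij})|^2\,\mu\{x^{ij}\}\le C\,2^{-(i+j)/2}.$$
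The right side is summable and does not depend on $M$. Using the finite partial products, we conclude that all these $G_M$ are $\mu$-approximable.

Let $\rho\in V(\mu)$. Lemma 1 gives $\int G_E^2\,d\rho=\int G_O^2\,d\rho=0$. By (7), $\rho$ is carried by $S$. On $S$, the product $G_{E\setminus\{i\}}G_{O\setminus\{j\}}$ is nonzero exactly at $x^{ij}$. Applying Lemma 1 to this product gives $\rho\{x^{ij}\}=\mu\{x^{ij}\}$. ∎

**Lemma 5.** *Every annihilating measure $\tau$ with $|\tau|\le C|\sigma|$ is a constant multiple of $\sigma$.*

*Proof.* Let $D\subset\mathbb N_0$ consist of three elements, not all of the same parity. Put $M=\mathbb N_0\setminus D$ and $M_k=M\cap[0,k]$. Since $|\sigma\{x^{ij}\}|\le2^{i+j}c_ic_j$, (6) and (7) give
$$|G_{M_k}(x^{ij})|\;|\sigma\{x^{ij}\}|\le C_D^2\,2^{-i-j}$$
for all $k$. The $G_{M_k}$ are polynomials, so dominated convergence yields
$$\int G_M\,d\tau=0=\int G_M\,d\sigma .$$
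The function $G_M$ is nonzero at exactly two points of $S$, namely the $x^{ij}$ with $i,j\in D$. So the masses of $\tau$ at these two points satisfy the same nontrivial linear relation as those of $\sigma$. Hence $d\tau/d\sigma$ takes the same value at both points.

Varying $D$, we find that $(d\tau/d\sigma)(x^{ij})$ is unchanged when either index is changed. It is therefore constant. ∎

## 5. Proof of Theorem B

Let $Z=\Phi^{-1}(S)$ and $J(z)=\operatorname{Im}z^{10}$. If $\Phi(z)=x$, then $J(z)^2=x_1^{10}-x_2^2$. For $x\in S$ we have $x_1\ge3$ and $0<x_2\le x_1^2$. Therefore
$$\tfrac12x_1^5\le|J(z)|\le x_1^5=|z|^{10}\qquad(z\in Z,\ x=\Phi(z)).\tag{8}$$
Put $y=(x_1^{10}-x_2^2)^{1/2}>0$. The fibre over $x\in S$ consists of the ten solutions of $z^{10}=x_2+\mathrm iy$ and the ten solutions of $z^{10}=x_2-\mathrm iy$. The set $Z$ is closed and discrete. Define
$$\Sigma=\sum_{z\in Z}\frac{\sigma\{\Phi(z)\}}{J(z)}\,\delta_z .$$
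Then $|\Sigma|$ has finite moments, and $\Sigma$ takes both signs on every fibre over $S$.

**Lemma 6.** *For each polynomial $P$ on $\mathbb R^2$ there is a polynomial $\widetilde P$ such that*
$$\sum_{z\in\Phi^{-1}(x)}\frac{P(z)}{J(z)}=\widetilde P(x)\qquad(x\in S).$$

*Proof.* By linearity and conjugation it suffices to treat $P=z^m\bar z^n$ with $m\ge n$. On the fibre, $P=x_1^nz^{m-n}$. Summation over the tenth roots of unity gives zero unless $m-n=10k$ for an integer $k\geq0$. In that case the sum equals
$$10\,x_1^n\,\frac{(x_2+\mathrm iy)^k-(x_2-\mathrm iy)^k}{y}.$$
This is a polynomial in $x_1$, $x_2$ and $y^2=x_1^{10}-x_2^2$. ∎

By Lemmas 3 and 6, $\int P\,d\Sigma=\int\widetilde P\,d\sigma=0$. So $\Sigma$ is annihilating, which gives the inclusion "$\supset$" in (2).

Now let $0\le\rho\le C|\Sigma|$. By (8), $\Phi_*\rho\le Cx_1^{-5}|\sigma|$. Hence $\Phi_*\rho$ is determinate by Lemma 4.

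Let $\rho'\in V(\rho)$. Since $\Phi$ is polynomial, $\Phi_*\rho'$ has the same moments as $\Phi_*\rho$, so the two are equal. Thus $\rho'$ is carried by $Z$, and the annihilating measure $\tau=\rho'-\rho$ satisfies
$$|\tau\{z\}|\le C\,|z|^{-10}\,|\sigma\{\Phi(z)\}|\qquad(z\in Z).\tag{9}$$

For a real polynomial $P$ of degree at most 10, the measure $\Phi_*(P\tau)$ is annihilating, and by (9) its variation is at most a multiple of $|\sigma|$. By Lemma 5 there is a constant $\kappa(P)$ with
$$\Phi_*(P\tau)=\kappa(P)\,\sigma .$$
The measure $\Sigma$ also satisfies (9), and $\Phi_*(J\Sigma)=20\sigma$. After subtracting a multiple of $\Sigma$ from $\tau$, we may therefore assume $\kappa(J)=0$. It remains to show that then $\tau=0$.

If $\deg P\le9$, then (9) gives $|\kappa(P)|\le C_P\,x_1^{-1/2}$ for every $x\in S$. Hence $\kappa(P)=0$.

Fix $x\in S$. We have shown that the restriction of $\tau$ to $\Phi^{-1}(x)$ annihilates $J$, as well as $z^k$ and $\bar z^k$ for $0\le k\le9$. On this fibre, $\bar z=x_1/z$ and $z^{10}=x_2+\mathrm iJ(z)$. Therefore
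$$\sum_{z\in\Phi^{-1}(x)}z^k\,\tau\{z\}=0\qquad(-9\le k\le10).$$
This is a Vandermonde system of 20 equations at 20 distinct nonzero points. So $\tau$ vanishes on every fibre, and (2) is proved.

For part 1, note that $\Sigma^++c\Sigma=(1+c)\Sigma^+-c\Sigma^-$ is positive exactly when $-1\le c\le0$.

For part 2, suppose $|\Sigma|/w+c\Sigma\ge0$ with $c\neq0$. Every fibre over $S$ contains a point $z$ with $c\Sigma\{z\}<0$, and there $|c|\le1/w(z)$. This is impossible because $w\to\infty$. So $\rho=|\Sigma|/w$ is determinate. The required function is $g=d\Sigma/d\rho$. ∎

**Remark.** The Berg–Thill measures cannot serve as the base of such a counterexample, because every determinate rotation invariant measure is $\omega$-determinate. Indeed, the moments of a rotation invariant measure depend only on its radial moments. So its image under $|x|^2$ is determinate on $[0,\infty)$, and hence strictly determinate there [DLY, Lemma 3.1]. The fibres are compact, and Theorem A(3) applies.

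## 6. Proof of Theorem C

Define $\mu_r$ on $S$ by
$$\mu_r\{x\}=x_1^{-5}\,|\sigma\{x\}|^r .$$
The masses of $\sigma$ are bounded, so $\mu_r$ is determinate by Lemma 4. Below, primes denote conjugate exponents.

Let $g\in L^{r'}(\mu_r)$ be orthogonal to all polynomials. Hölder's inequality on a single atom gives
$$|g(x)|\,\mu_r\{x\}\le\|g\|_{r'}\,\mu_r\{x\}^{1/r}=\|g\|_{r'}\,x_1^{-5/r}\,|\sigma\{x\}| .$$
By Lemma 5, $g\mu_r=c\sigma$. Letting $x_1\to\infty$ in the same inequality gives $c=0$. So the polynomials are dense in $L^r(\mu_r)$, and hence in $L^q(\mu_r)$ for $q\le r$.

For $q>r$, the nonzero function $g=d\sigma/d\mu_r$ is orthogonal to all polynomials, and
$$\int|g|^{q'}d\mu_r=\sum_{x\in S}\Big(x_1^{5/q}\,|\sigma\{x\}|^{1-r/q}\Big)^{q'}.$$
This sum is finite because $|\sigma\{x^{ij}\}|\le C\,2^{-(i^2+j^2)/2+3(i+j)/2}$. So the polynomials are not dense in $L^q(\mu_r)$.

For the last assertion, consider on $\mathbb R\times\mathbb R^2$ the measure
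$$\nu=\sum_{n\ge1}2^{-n}\,\delta_{1/n}\otimes\mu_{1+1/n}.$$
It has finite moments, since $\mu_r\le C|\sigma|$ uniformly for $1\le r\le2$. Its first marginal has compact support, so it is strictly determinate. Its fibre measures are multiples of the $\mu_{1+1/n}$, which are $\omega$-determinate by (1). By Theorem A(3), $\nu$ is $\omega$-determinate.

If the polynomials were dense in $L^q(\nu)$, then by restriction they would be dense in $L^q(\mu_{1+1/n})$ for every $n$. This forces $q=1$. ∎

## 7. Proof of Theorem D

We may assume that $\mu_1,\dots,\mu_{n-1}$ are $\omega$-complete. Write points of the product as $(\xi_1,\dots,\xi_n)$. Let $\nu'\in V(\nu)$ and $\tau=\nu-\nu'$. By determinacy of the marginals, $\nu'$ also has marginals $\mu_1,\dots,\mu_n$.

We show by induction on $k=0,\dots,n$ that
$$\int\phi_1(\xi_1)\cdots\phi_k(\xi_k)\,P_{k+1}(\xi_{k+1})\cdots P_n(\xi_n)\,d\tau=0\tag{10}$$
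for all bounded Borel functions $\phi_l$ and all polynomials $P_l$. For $k=0$ this is the equality of moments.

Assume (10) for $k-1$. Put $H=\phi_1\cdots\phi_{k-1}P_{k+1}\cdots P_n$ and
$$g(\xi_k)=\mathbb E_\nu[H\mid\xi_k]-\mathbb E_{\nu'}[H\mid\xi_k].$$
By Jensen's inequality, $g\in L^\omega(\mu_k)$. By the induction hypothesis, $g$ is orthogonal to all polynomials in $\xi_k$.

If $k<n$, then $g=0$ by $\omega$-completeness. If $k=n$, then $H$ and $g$ are bounded. In that case $(1+\varepsilon g)\mu_n\in V(\mu_n)$ for small $\varepsilon>0$, so $g=0$ by determinacy. In both cases $\int\phi_kH\,d\tau=\int\phi_kg\,d\mu_k=0$, which is (10) for $k$. The case $k=n$ gives $\tau=0$.

For the counterexample, define on $\mathbb R^2\times\mathbb R^2$
$$\Theta=\sum_{x\in S}\ \sum_{z,z'\in\Phi^{-1}(x)}\frac{\sigma\{x\}}{J(z)J(z')}\,\delta_{(z,z')} .$$
The measure $|\Theta|$ has finite moments. By Lemmas 3 and 6, for all polynomials $P,Q$,
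$$\int P(z)Q(z')\,d\Theta=\int\widetilde P\,\widetilde Q\,d\sigma=0 .$$
So $|\Theta|$ and $|\Theta|+\Theta$ are distinct positive measures with the same moments. Both marginals of $|\Theta|$ equal $20|\Sigma|/|J|$, which is determinate by (8) and Theorem B(2). ∎

The dimensions in this example are the smallest possible. Determinate measures on $\mathbb R$ are $\omega$-complete, so by the first assertion two of the factors must have dimension at least two.

## References

[Ak] N. I. Akhiezer, *The Classical Moment Problem and Some Related Questions in Analysis*, Oliver & Boyd, 1965.

[Ar] R. Arens, The space $L^\omega$ and convex topological rings, *Bull. Amer. Math. Soc.* 52 (1946), 931–935.

[BC] C. Berg and J. P. R. Christensen, Density questions in the classical theory of moments, *Ann. Inst. Fourier* 31 (1981), no. 3, 99–114.

[BS] A. Borichev and M. Sodin, The Hamburger moment problem and weighted polynomial approximation on discrete subsets of the real line, *J. Anal. Math.* 76 (1998), 219–264.

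[BT] C. Berg and M. Thill, Rotation invariant moment problems, *Acta Math.* 167 (1991), 207–227.

[DLY] A. Dvurečenskij, P. Lahti and K. Ylinen, The uniqueness question in the multidimensional moment problem with applications to phase space observables, arXiv:quant-ph/0108059.

[In] M. Infusino, Quasi-analyticity and determinacy of the full moment problem from finite to infinite dimensions, arXiv:1405.3573.

[Ke] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KP] D. P. Kimsey and M. Putinar, Moment indeterminateness: the Marcel Riesz variational principle, arXiv:2307.16018.

[Pe] L. C. Petersen, On the relation between the multidimensional moment problem and the one-dimensional moment problem, *Math. Scand.* 51 (1982), 361–366.

[PS] M. Putinar and K. Schmüdgen, Multivariate determinateness, *Indiana Univ. Math. J.* 57 (2008), 2931–2968; arXiv:0810.0840.

[PSc] M. Putinar and C. Scheiderer, Multivariate moment problems: geometry and indeterminateness, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 5 (2006), 137–157.

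[Sch] K. Schmüdgen, *The Moment Problem*, Graduate Texts in Mathematics 277, Springer, 2017.

[Si] B. Simon, The classical moment problem as a self-adjoint finite difference operator, *Adv. Math.* 137 (1998), 82–203.
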